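\documentclass[aps,pra,onecolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}
\title{An Exact Classical Model for Coherent Ising Machines:\\
Coherence Bounds and a Sharp Feedback Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum coherence in coherent Ising machines (CIMs) has so far been studied mainly with approximate models and numerical simulations. We represent the discrete-time measurement feedback model exactly by a classical Markov process with two real variables per pulse. The representation allows any number of pulses, any gain saturation and additional optical couplings. It holds as long as a pulse cannot be pushed beyond the amplitude that depletes the pump. In this regime we bound the macroscopic coherence of the measurement feedback machine by that of a linear amplifier. We also prove that the measurement record can be sampled classically with error $\varepsilon$ in time polynomial in the size of the machine and in $\log(1/\varepsilon)$, even when the pulses form entangled cat states. The threshold is sharp: if the feedback may exceed it by any fixed factor, such a sampler would collapse the polynomial hierarchy.
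\end{abstract}
\maketitle

\section{Introduction}
Many physical systems have been proposed as solvers for hard combinatorial optimization problems \cite{mohseni}. The coherent Ising machine (CIM) encodes each spin in the sign of the in-phase amplitude of a degenerate optical parametric oscillator (DOPO) pulse \cite{wang}. The pulses are coupled by optical delay lines \cite{marandi} or by homodyne measurement and feedback \cite{mcmahon,inagaki}. A basic question is whether their quantum features let the machine do anything that a classical computer cannot do efficiently.

Yamamura, Aihara and Yamamoto \cite{yamamura} described one round trip of the measurement feedback CIM by completely positive maps. Simulating two pulses, they found macroscopic coherence and a negative Wigner function when the loss is small. Later work reached large networks with Gaussian and skew-Gaussian approximations \cite{ng,skew} and with the positive-$P$ representation \cite{dg,takata,shoji,kd}. The latter has also been applied to multimode cat states \cite{shi}, but it comes with no guarantee at strong nonlinearity, where instabilities are reported \cite{inui}. In that regime optically coupled DOPOs form entangled cat states \cite{zhou}, and wave-function simulations of up to five modes suggest a possible quantum advantage \cite{thenabadu}. General simulation theorems based on positive quasiprobabilities or strong noise \cite{mari,rahimi,gonzalez} do not cover such states, although simulable Wigner-negative circuits \cite{garcia} and sign transitions in spin dynamics \cite{loio} are known in other settings.

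We start from an observation of Wolinsky and Carmichael \cite{wc}: the positive-$P$ trajectories of a single DOPO stay in a real square. Theorem~\ref{t:rep} gives the condition under which this remains true for a measured network with feedback. Our main results are a coherence bound that does not depend on the number of pulses or their couplings (Theorem~\ref{t:coh}), a classical sampler with a proven polynomial running time (Theorem~\ref{t:easy}), and proofs that the condition cannot be relaxed (Theorems~\ref{t:sign} and \ref{t:hard}). Section II sets up the model, Section III derives these results, and Section IV summarizes them and their limits.

\section{The Theoretical Model}
There are $N$ pulses, with in-phase amplitudes $x=(a+a^\dagger)/\sqrt2$. In each round trip they pass a phase sensitive amplifier, output couplers with homodyne detectors, and a feedback injection. We use the maps of Ref.~\cite{yamamura}, except that the couplers may also mix different pulses.

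For coherent states with \emph{real} amplitude vectors $\alpha,\beta$, define
\begin{equation}
\Lambda(\alpha,\beta)=\frac{\kb{\alpha}{\beta}}{\langle\beta|\alpha\rangle},\qquad
u=\frac{\alpha+\beta}{\sqrt2},\qquad v=\frac{\alpha-\beta}{\sqrt2}.
\end{equation}
This operator is a product over the pulses. It has trace one and trace norm $e^{|v|^2}$. For one pulse, its elements between eigenstates of $x$ are
\begin{equation}
\bra{X+y}\Lambda\ket{X-y}=\pi^{-1/2}e^{-(X-u)^2}e^{-y^2+2yv}.
\label{e:kernel}
\end{equation}
We now follow $\Lambda$ through the three components.

\subsection{Phase sensitive amplifier (PSA)}
Let $S$ be the squeezing rate and $L$ the two-photon loss rate of one pass. Equation (7) of Ref.~\cite{yamamura} can be written with a single jump operator:
\begin{equation}
\mathcal E_L=e^{L\mathcal D[A]},\qquad A=a^2-\lambda^2,\qquad \lambda=\sqrt{S/L},
\end{equation}
where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. This semigroup is well defined and preserves the trace \cite{azouit}. At the amplitude $\lambda$ the pump is fully depleted and the gain vanishes.

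The identities $a\Lambda=\alpha\Lambda$ and $a^\dagger\Lambda=(\partial_\alpha+\beta)\Lambda$, with their counterparts on the right, give $\mathcal D[A]\Lambda=G\Lambda$, where
\begin{equation}
G=(\lambda^2-\alpha^2)\left(\tfrac12\partial_\alpha^2+\beta\partial_\alpha\right)
+(\lambda^2-\beta^2)\left(\tfrac12\partial_\beta^2+\alpha\partial_\beta\right).
\end{equation}
This is the generator of Ref.~\cite{wc} without linear loss. To construct its diffusion on $[-\lambda,\lambda]^2$, let $G_0$ be the second-order part of $G$. It generates two independent Wright--Fisher processes, $d\alpha=\sqrt{\lambda^2-\alpha^2}\,dW$ and likewise for $\beta$, which are absorbed at $\pm\lambda$. By Girsanov's theorem, weighting their paths by
\begin{equation}
\exp\Big(\alpha_L\beta_L-\alpha_0\beta_0+\int_0^L U\,d\tau\Big),\qquad
U=\alpha^2\beta^2-\tfrac12\lambda^2(\alpha^2+\beta^2),
\label{e:girsanov}
\end{equation}
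gives a diffusion with generator $G$ on the same square.

The operator $\Lambda$ is analytic in $(\alpha,\beta)$ and lies in the domain of $\mathcal D[A]$. It\^o's formula therefore shows that $\Tr[O\,\mathcal E_{L-\tau}\Lambda(\alpha_\tau,\beta_\tau)]$ is a bounded martingale for every bounded $O$. Hence
\begin{equation}
\mathcal E_L\Lambda(\alpha_0,\beta_0)=\E\,\Lambda(\alpha_L,\beta_L),
\label{e:psa}
\end{equation}
with no boundary terms. We will need the drifts of $u$ and $v$, and their common variance rate:
\begin{equation}
Gu=u(\lambda^2-\alpha\beta),\qquad Gv=-v(\lambda^2+\alpha\beta),\qquad
\frac{(du)^2}{d\tau}=\frac{(dv)^2}{d\tau}=\lambda^2-\frac{u^2+v^2}{2}.
\label{e:uv}
\end{equation}
Here $\alpha\beta=(u^2-v^2)/2$.

\subsection{Output couplers and homodyne detectors}
The couplers form a real passive network whose unused inputs are in the vacuum. A coherent amplitude $\alpha$ splits into a part $M\alpha$ that stays in the cavity, a part $K\alpha$ that goes to the detectors, and a part $K'\alpha$ that is lost, with $M^{\mathsf T}M+K^{\mathsf T}K+K'^{\mathsf T}K'=1$. The machine of Ref.~\cite{yamamura}, with transmittances $T'$ and $T$, has
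\begin{equation}
M=\sqrt\eta\,1,\qquad K=\sqrt{T'(1-T)}\,1,\qquad \eta=TT'.
\label{e:mfb}
\end{equation}
Off-diagonal elements of $M$ describe optical coupling.

The network preserves overlaps, so it maps $\Lambda(\alpha,\beta)$ to a product of three operators of the same form. Tracing out the lost part gives one. By Eq.~(\ref{e:kernel}) at $y=0$, measuring $x$ at the detectors gives the Gaussian density of
\begin{equation}
m=Ku+\xi,\qquad \xi\sim\mathcal N(0,\tfrac12 1).
\label{e:meas}
\end{equation}
The cavity is left with $\Lambda(M\alpha,M\beta)$.

\subsection{Feedback process}
The feedback is a real displacement $f$, which may be any function of the outcomes so far. It maps $\Lambda(\alpha,\beta)$ to $\Lambda(\alpha+f,\beta+f)$.

Let $\lambda_i$ and $\lambda_i'$ be the depletion amplitudes of pulse $i$ in the present and the next round trip. We say that a machine has \emph{feedback ratio} $r$ if, in every round trip but the last,
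\begin{equation}
b_i:=\lambda_i'-\sum_j|M_{ij}|\lambda_j\ge0\qquad\text{and}\qquad |f_i|\le r\,b_i .
\label{e:ratio}
\end{equation}
For $r\le1$, the amplitudes that enter the next PSA lie in its square. For Eq.~(\ref{e:mfb}) at constant pump, $r\le1$ means $|f_i|\le(1-\sqrt\eta)\lambda$: the feedback does not exceed what a pulse of amplitude $\lambda$ loses in one round trip.

\subsection{Summary of the modeling}
Define a classical process that starts at $\alpha=\beta=0$. In each round trip it runs the diffusion $G$ for a time $L$ on every pulse, emits the outcome (\ref{e:meas}), and sets $\alpha\to M\alpha+f$ and $\beta\to M\beta+f$.

Each quantum step is linear and acts on $\Lambda$ as the corresponding classical step does. By induction, the unnormalized quantum state for a record $\mathbf m$ equals the classical density of $\mathbf m$ times $\E[\Lambda|\mathbf m]$. Taking the trace gives the following.

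\begin{theorem}\label{t:rep}
If $r\le1$, the quantum machine and the classical process produce the same distribution of records. The conditional density matrix is
\[
\rho_{\mathbf m}=\E[\Lambda(\alpha,\beta)\,|\,\mathbf m].
\]
\end{theorem}

The same holds for any initial state that is an average of $\Lambda$ over the initial squares. This includes every superposition, with positive coefficients, of real coherent states with $|\alpha_i|\le\lambda_i$.

Linear feedback is unbounded, but it can be compared with a clipped version. Take Eq.~(\ref{e:mfb}) at constant pump, with $\sqrt2f_i=R\sum_jJ_{ij}m_j/\sqrt{T'(1-T)}$, $\sum_j|J_{ij}|\le1$ and $R<1-\sqrt\eta$. Clip $f_i$ at $\pm(1-\sqrt\eta)\lambda$. Since $|u_j|\le\sqrt2\lambda$, the unclipped value is a term of size at most $R\lambda$ plus a Gaussian of variance at most $R^2/[4T'(1-T)]$. Clipping therefore occurs in $n$ round trips with probability at most
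\begin{equation}
2Nn\exp\left[-2T'(1-T)(1-\sqrt\eta-R)^2\lambda^2/R^2\right].
\label{e:clip}
\end{equation}
On all other records, the clipped and the linear machine have identical probabilities and conditional states. For Table I of Ref.~\cite{yamamura} with $T=0.9$, the exponential is below $e^{-800}$. For its runs with $T'=1$ and $T\ge0.99$, Eq.~(\ref{e:clip}) gives nothing.

\section{Analytical Results}

\subsection{Sign of the conditional density matrices}
Reference~\cite{yamamura} noted that the elements $\bra x\rho\ket{x'}$ are real. Their sign is controlled by $r$.

\begin{theorem}\label{t:sign}
If $r\le1$, then $\bra x\rho_{\mathbf m}\ket{x'}>0$ for all $x,x'$ and all records. For every $r>1$ there is a one-pulse machine that produces negative elements.
\end{theorem}

The first claim follows from Theorem~\ref{t:rep} and Eq.~(\ref{e:kernel}). It allows negative Wigner functions, as the even cat state shows.

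For the second claim we recall how a long PSA pass acts \cite{mirrahimi,azouit}. Since $[A,A^\dagger]\ge2$, the nonzero spectrum of $A^\dagger A$ is at least $2$, and $\langle A^\dagger A\rangle$ decays at least as fast as $e^{-2L}$ \cite{azouit}. The weight of $\mathcal E_L\rho$ outside $\ker A$ is thus at most $\frac12e^{-2L}\langle A^\dagger A\rangle_\rho$. Projecting onto $\ker A$ changes the state by at most twice the square root of this weight, and the projected operator is stationary. So $\mathcal E_L$ tends to a channel $\mathcal P_\lambda$ onto $\ker A$, and
\begin{equation}
\|\mathcal E_L\rho-\mathcal P_\lambda\rho\|_1\le3e^{-L}\langle A^\dagger A\rangle_\rho^{1/2}.
\label{e:limit}
\end{equation}
The argument is unchanged if the pulse is entangled with other systems.

For $\lambda>0$, write the output as $\sum_{s,s'=\pm}c_{ss'}\kb{s\lambda}{s'\lambda}$. For our real inputs, $c$ is real, symmetric and positive semidefinite. The parity $\Pi=(-1)^{a^\dagger a}$ commutes with $A$, so $\langle\Pi\rangle$ is conserved. With $q=e^{-2\lambda^2}$, the trace and the parity give
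\begin{equation}
\sigma_\pm:=c_{++}+c_{--}\pm2c_{+-}=\frac{1\pm\langle\Pi\rangle}{1\pm q}.
\label{e:sigma}
\end{equation}

Now fix $r>1$ and a large integer $\lambda_0$ with $\lambda_0^2\ge1/(r-1)$. Take an unpumped pulse in the vacuum whose next pass has depletion amplitude $\lambda_0$. Equation (\ref{e:ratio}) allows us to displace it to $\ket\mu$ with $\mu=\lambda_0+1/\lambda_0$. (For large $\lambda_0$, this state can also be reached from $\ket{\lambda_0}$ at constant pump with any fixed loss.)

Apply $\mathcal P_{\lambda_0}$. The parity is $e^{-2\mu^2}\le qe^{-4}$, so Eq.~(\ref{e:sigma}) gives $2c_{+-}\le-(1-e^{-4})q$. The state $\ket{\lambda_0}$ is stationary and lies within $2/\lambda_0$ of $\ket\mu$ in trace norm. Hence $c_{++}=1+O(1/\lambda_0)$ and $c_{--}=O(1/\lambda_0)$.

Finally, displace the pulse by $1/\lambda_0$. Using $\Tr\,\Pi\kb\alpha\beta=e^{-(\alpha+\beta)^2/2}$, its parity becomes
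\begin{equation}
-\epsilon_0:=e^{-2/\lambda_0^2}\left[q\,(e^{-4}c_{++}+e^{4}c_{--})+2c_{+-}\right]
\le q\,e^{-2/\lambda_0^2}\left[2e^{-4}-1+O(1/\lambda_0)\right]<0 .
\label{e:seed}
\end{equation}
Since $\langle\Pi\rangle=\int\bra y\rho\ket{-y}\,dy$, some elements are negative. The displacement only translates them, and Eq.~(\ref{e:limit}) extends the conclusion to a finite $L$. This proves Theorem~\ref{t:sign}. From now on, $\lambda_0$ and $\epsilon_0>0$ are constants that depend only on $r$.

\subsection{Coherence at various measurement strengths}
We next consider the measurement feedback machine (\ref{e:mfb}), started in the vacuum. For any one pulse, define
\begin{equation}
\chi(y)=\E_{\mathbf m}\int\big|\bra{X+y}\rho_{\mathbf m}\ket{X-y}\big|\,dX,\qquad
Q(y)=\int_y^\infty\chi(y')\,\frac{dy'}{y'} .
\end{equation}
Thus $\chi(y)$ is the total coherence between amplitudes that are $2y$ apart, and $Q(y)$ collects all larger separations. The absolute value is taken before the average over records. A large cat state $\ket\lambda+\ket{-\lambda}$ gives $\chi$ a peak of height about $1/2$ at $y=\sqrt2\lambda$.

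\begin{theorem}\label{t:coh}
Let $r\le1$, and let the squeezing rate never exceed $S>0$. For any $N$, any $L$ and any feedback law, the coherence behind the $n$th PSA pass satisfies
\[
Q_n(y)\le\tfrac12\ln\!\left(1+\frac{1}{\theta^ny^2}\right)e^{-V_ny^2},\qquad y>0,
\]
where $\theta=\eta e^{-2S}$, $\kappa=(1-\eta)/(e^{2S}-\eta)$ and $V_n=\kappa+(1-\kappa)\theta^n$.
\end{theorem}

By Theorem~\ref{t:sign} the absolute value can be dropped. Equation (\ref{e:kernel}) and the symmetry $\chi(y)=\chi(-y)$ then give $Q(y)=\E\,\Phi_y(v)$, where
\begin{equation}
\Phi_y(v)=\int_y^\infty\psi_{y'}(v)\,\frac{dy'}{y'},\qquad \psi_y(v)=e^{-y^2}\cosh2yv .
\end{equation}
The feedback does not change $v$, so it does not change $Q$. The couplers map $v$ to $\sqrt\eta\,v$. Since $\psi_y(\sqrt\eta\,v)=e^{-(1-\eta)y^2}\psi_{\sqrt\eta y}(v)$, they give
\begin{equation}
Q_{\rm out}(y)\le e^{-(1-\eta)y^2}Q_{\rm in}(\sqrt\eta\,y).
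\label{e:Qloss}
\end{equation}

For the PSA, let primes denote $\partial_v$. Equation (\ref{e:uv}) gives
\begin{equation}
G\Phi_y=\tfrac12\Big(\lambda^2-\frac{v^2}{2}\Big)(\Phi_y''-2v\Phi_y')-\frac{u^2}{4}(\Phi_y''+2v\Phi_y').
\end{equation}
The last bracket is nonnegative because $\Phi_y$ is even and convex. Direct differentiation shows $\psi_y''-2v\psi_y'=-2y\,\partial_y\psi_y$, and integrating this gives $\Phi_y''-2v\Phi_y'=2\psi_y>0$. Therefore
\begin{equation}
G\Phi_y\le\lambda^2\psi_y=-\lambda^2y\,\partial_y\Phi_y .
\end{equation}
It follows that $\Phi_{y(\tau)}(v_\tau)$ with $y(\tau)=y\,e^{-\lambda^2(L-\tau)}$ is a supermartingale. As $\lambda^2L\le S$ and $Q$ is decreasing, the PSA gives $Q_{\rm out}(y)\le Q_{\rm in}(e^{-S}y)$.

Combining this with Eq.~(\ref{e:Qloss}), we obtain
\begin{equation}
Q_n(y)\le\exp[-(1-\eta)e^{-2S}y^2]\;Q_{n-1}(\sqrt\theta\,y).
\end{equation}
This holds also for $n=1$, because loss leaves the vacuum unchanged. For the vacuum, $Q_0(y)=\frac12E_1(y^2)$, and the exponential integral obeys $E_1(z)\le e^{-z}\ln(1+1/z)$ \cite{as}. Iterating and summing the geometric series proves Theorem~\ref{t:coh}.

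A linear amplifier with squeezing rate $S$ has exactly $\chi(y)=e^{-V_ny^2}$. So neither gain saturation nor feedback can improve on the Gaussian exponent. Measurement loss and background loss enter the bound only through $\eta=TT'$.

At the cat separation $y^2=2S/L$, and for $1-\eta\ll S\ll1$, we have $\kappa y^2\approx(1-\eta)/L$. Up to logarithmic corrections, macroscopic coherence thus requires $1-\eta\lesssim L$. This extends the known criterion for a single DOPO \cite{krippner} to conditional states in a network of any size. In Ref.~\cite{yamamura}, $(1-\eta)/L$ is $0.5$ in the run that shows interference fringes and $5$ in the next run. This agrees with the criterion, although the feedback in those two runs lies outside our hypothesis.

\subsection{Probability of success and classical sampling}
We now allow general $M$. A machine is specified by rational values of $\lambda_i$, $L_i$, $M$ and $K$ for each of its $n$ round trips, by a binary resolution for the detectors, and by a Boolean circuit that computes $f$ from the digitized outcomes. The spins are read in a last round trip with $M=0$ and $K=1$. The \emph{size} of the machine is the length of this description plus the largest $\lambda_i$ and the largest $L_i$.

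\begin{theorem}\label{t:easy}
For $r\le1$, a classical randomized algorithm samples the digitized record within total variation distance $\varepsilon$, in time polynomial in the size and in $\log(1/\varepsilon)$.
\end{theorem}

Theorem~\ref{t:rep} alone does not give this, because a time-stepping scheme for the diffusion has only polynomially small error, while $\|\Lambda\|_1$ can be exponentially large. We instead replace each PSA pass by one jump, drawn from a finite distribution that matches the moments of the diffusion.

\emph{Error propagation.} Suppose that the jump reproduces Eq.~(\ref{e:psa}) within $\delta$ in trace norm. Replace the passes one at a time, and let the exact quantum evolution act after the replaced pass. That evolution contracts the trace norm. The other pulses multiply the error by at most $e^{2N\bar\lambda^2}$, where $\bar\lambda$ is the largest $\lambda_i$. The total error is therefore at most $nN\delta\,e^{2N\bar\lambda^2}$, and a polynomial $\log(1/\delta)$ suffices. The same argument covers sampling the digitized Gaussians (\ref{e:meas}) with finite precision, and rounding $\alpha,\beta$ toward zero.

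\emph{Reduction to moments.} For $\lambda=0$ there is nothing to do. Otherwise put $z=(\alpha,\beta)/\lambda\in[-1,1]^2$, and let $\phi(z)$ be the vector of the $D=(d+1)^2$ monomials $z_1^jz_2^k$ with $j,k\le d$. The operator $\Lambda=e^{-\alpha\beta}e^{\alpha a^\dagger}\kb00e^{\beta a}$ is entire, and its trace norm is at most $e^{8\lambda^2}$ for complex $|z_1|,|z_2|\le2$. By Cauchy's estimate, its Taylor coefficients have norm at most $e^{8\lambda^2}2^{-j-k}$. If two distributions on the square have means of $\phi$ within $5\zeta$ in $\ell_1$ norm, their means of $\Lambda$ thus differ by at most $e^{8\lambda^2}(5\zeta+2^{3-d})$. Polynomial values of $d$ and $\log(1/\zeta)$ make this smaller than $\delta$.

\emph{Computing the moments.} By Eq.~(\ref{e:girsanov}) and the Feynman--Kac formula, the mean of $\phi$ after the pass is $e^{-\alpha\beta}e^{L(G_0+U)}(e^{\alpha\beta}\phi)$. Expand $e^{L(G_0+U)}$ in a Dyson series in $U$. On the square, $e^{\tau G_0}$ contracts the supremum norm and $|U|\le\lambda^4$, so the $k$th term has norm at most $(L\lambda^4)^k/k!$. We may therefore cut both this series and the Taylor series of $e^{\alpha\beta}$ at polynomial order.

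The operator $G_0$ does not raise degrees, and $U$ raises them by at most two in each variable. The remaining terms are therefore blocks of the exponential of a block-bidiagonal matrix \cite{vanloan}, whose dimension and norm are polynomial. In polynomial time we obtain a rational vector $\tilde\phi$ within $\zeta$ of the true mean in $\ell_1$ norm.

\emph{Finding the distribution.} We use the duality between optimization and separation \cite{gls}. The true mean is an average of $\phi$ over the square. So for every $w\in[-1,1]^D$, some $z$ in the square has $w\cdot(\tilde\phi-\phi(z))\le\zeta$. Whether a given subsquare contains such a point is a polynomial inequality problem in two real variables, which is decidable in polynomial time \cite{bpr}. Bisection then yields a rational $z$ with $w\cdot(\tilde\phi-\phi(z))\le2\zeta$.

Run the ellipsoid method on the cube of vectors $w$. When the center lies in the cube, find such a $z$ for it and discard the half-space $w\cdot(\tilde\phi-\phi(z))<3\zeta$, which contains the center. Let $z^{(1)},z^{(2)},\dots$ be the points found.

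Suppose that some $w^*$ in the cube had $w^*\cdot(\tilde\phi-\phi(z^{(l)}))\ge4\zeta$ for all $l$. Since $\|\tilde\phi-\phi(z)\|_1\le3D$, the part of the cube within $\ell_\infty$ distance $\zeta/3D$ of $w^*$ would never be discarded. After polynomially many steps the ellipsoid is too small to contain it, so no such $w^*$ exists. By the minimax theorem, a convex combination of the $\phi(z^{(l)})$ then lies within $4\zeta$ of $\tilde\phi$. Linear programming finds its weights. This proves Theorem~\ref{t:easy}.

In particular, the probability of success of any machine with $r\le1$ is matched by a classical algorithm with polynomial overhead. No lower bound on the loss is needed.

The result carries over to the continuous-time optically coupled CIM of Ref.~\cite{thenabadu}. Its generator is $\mathcal L_1+\mathcal L_2$, where $\mathcal L_1$ is proportional to $\sum_i\mathcal D[A_i]$ and
\begin{equation}
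\mathcal L_2=\gamma\sum_i\mathcal D[a_i]+\sum_{i<j}|J_{ij}|\,\mathcal D[a_i-\mathrm{sgn}(J_{ij})a_j].
\end{equation}
The map $e^{h\mathcal L_2}$ is a network with $M=e^{-h\Gamma/2}$, where $\Gamma_{ii}=\gamma+\sum_j|J_{ij}|$ and $\Gamma_{ij}=-J_{ij}$. Diagonal dominance gives $\sum_j|M_{ij}|\le1$. So for a piecewise constant schedule with a common, nondecreasing $\lambda$, the steps $e^{h\mathcal L_2}e^{h\mathcal L_1}$ form a machine with $r=0$.

By Taylor's formula and contractivity, one step errs by $O(h^2\max_{a,b}\|\mathcal L_a\mathcal L_b\rho\|_1)$, where $\rho$ is the state of the discrete machine. These norms are polynomial. Indeed, $\|O\rho O'^\dagger\|_1^2\le\langle O^\dagger O\rangle\langle O'^\dagger O'\rangle$, and by Theorem~\ref{t:rep} a normally ordered moment of degree $k$ is at most $\bar\lambda^k$ in magnitude. The final quadratures can therefore be sampled in time polynomial in $N$, $\bar\lambda$, the rates, the duration and $1/\varepsilon$.

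The vacuum, the product cat state and the entangled cat state of Ref.~\cite{thenabadu} all have easily sampled initial distributions of $(\alpha,\beta)$, provided their amplitude is at most $\lambda$. Under these conditions the reported gains over mean-field dynamics cannot grow into a superpolynomial advantage.

\subsection{Feedback above the threshold}
\begin{theorem}\label{t:hard}
Fix any $r>1$. If the conclusion of Theorem~\ref{t:easy} holds for machines with feedback ratio $r$, the polynomial hierarchy collapses to its third level. Machines with four round trips, no background loss and predetermined displacements suffice.
\end{theorem}

We encode a difference of two counts in one outcome probability, as in the hardness argument for boson sampling \cite{aa}. The minus sign comes from the states of Eq.~(\ref{e:seed}), which we call seeds. A parity check purifies them, in the spirit of magic state distillation \cite{bk}.

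\emph{Raising the pump preserves cat states.} We first show that for $1\le\lambda_1\le\lambda_2$ and $s,s'=\pm$,
\begin{equation}
\big\|\mathcal P_{\lambda_2}(\kb{s\lambda_1}{s'\lambda_1})-\kb{s\lambda_2}{s'\lambda_2}\big\|_1=O(e^{-\lambda_1^2}).
\label{e:inflate}
\end{equation}
The channel commutes with left and right multiplication by $\Pi$, so we may take $s=s'=+$. Start the diffusion at $\alpha=\beta=\lambda_1$ and stop it when $u$ reaches zero. For $u\ge0$, Eq.~(\ref{e:uv}) gives $G\,\erfc(u)=uv^2\,\erfc'(u)\le0$. By Eq.~(\ref{e:kernel}), for every $L$,
\begin{equation}
\Pr(x<0)=\tfrac12\E\,\erfc(u_L)\le\E\,\erfc(u_{\rm stopped})\le\erfc(\sqrt2\lambda_1)\le e^{-2\lambda_1^2}.
\end{equation}
Compare matrix elements between the states $\ket{\pm\lambda_2}$. On their span, the projector onto $x<0$ differs from $1-\kb{\lambda_2}{\lambda_2}$ by $O(e^{-2\lambda_2^2})$. The infidelity of the limit state with $\ket{\lambda_2}$ is thus $O(e^{-2\lambda_1^2})$, which gives Eq.~(\ref{e:inflate}).

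\emph{The machine.} Given a Boolean circuit $g:\{0,1\}^\nu\to\{\pm1\}$, put $\Delta=\sum_zg(z)$. Deciding whether $\Delta=0$ is $\mathsf{C_=P}$-complete. Choose $k=O(\nu)$ with $(1+\epsilon_0)^k\ge100\cdot4^\nu$.

Introduce seed spins $s_1,\dots,s_k$, and build a circuit of NOT gates and half adders that checks $s_1\cdots s_k=g(z)$. Give a spin to each wire, and add a reference spin $s_0=+1$. Let $N$ be the total number of spins. In terms of the bits $t_i=(s_0+s_i)/2$, the gates are linear equations of the forms $t+t'=s_0$ and $t+t'=t''+2t'''$, and acceptance is $t=s_0$. We obtain an integer matrix $B$ of polynomial norm. The \emph{solutions}, that is, spin vectors with $s_0=1$ and $Bs=0$, correspond one to one to the choices of $z$ and $s_1,\dots,s_k$ with $s_1\cdots s_k=g(z)$.

Let $P$ be the orthogonal projector onto $\ker B$, which is rational. If $Bs\neq0$, then $|(1-P)s|\ge1/\|B\|$. Choose a polynomially large integer $\lambda_1$ with $\lambda_1^2\ge CN\|B\|^2$, where the constant $C$ is large and depends only on $r$. Put $\lambda_2=N\lambda_1$. The machine has one pulse per spin and runs as follows.
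\begin{enumerate}
\item No pulse is pumped and $M=1$. The seeds are displaced by $\lambda_0+1/\lambda_0$.
\item The seeds are amplified at $\lambda_0$, the others stay unpumped, and $M=1$. The seeds are displaced by $1/\lambda_0$ and the reference by $\lambda_1$.
\item All pulses are amplified at $\lambda_1$. The network has $M=P$ and $K=1-P$.
\item All pulses are amplified at $\lambda_2$ and measured.
\end{enumerate}
Since $\sum_j|P_{ij}|\le\sqrt N$, Eq.~(\ref{e:ratio}) holds throughout. Only the first displacement needs $r>1$.

\emph{The outcome density.} We first take $L=\infty$ in every pass. Behind the third PSA the state is a product, with coefficient matrices $c^{(i)}$ whose entries are at most $2$ in magnitude. The reference is $\ket{\lambda_1}$. Each seed has the same matrix $c$, with parity $-\epsilon_0$. By Eq.~(\ref{e:sigma}), each other pulse is an even cat state with all coefficients equal to $1/(2+2q)$, where now $q=e^{-2\lambda_1^2}$.

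When all its detectors read zero, the third network acts as
\begin{equation}
\kb{\lambda_1s}{\lambda_1s'}\to\pi^{-N/2}\,e^{-\lambda_1^2(|(1-P)s|^2+|(1-P)s'|^2)}\,\kb{\lambda_1Ps}{\lambda_1Ps'} .
\end{equation}
If $s$ or $s'$ is not a solution, the exponential is at most $e^{-CN}$, and the fourth PSA does not increase the trace norm. If both are solutions, the exponential is one. The fourth PSA then returns $\kb{\lambda_2s}{\lambda_2s'}$ up to $O(Ne^{-CN})$, by Eq.~(\ref{e:inflate}).

The final density at $x=0$ takes the same value $F=\pi^{-N/2}e^{-2N\lambda_2^2}$ on every $\kb{\lambda_2s}{\lambda_2s'}$. On any operator $Y$ in their span it is at most $2^NF\|Y\|_1$ in magnitude. To see this, note that for each pulse the odd cat state vanishes at $x=0$, and the even one has density at most $2\pi^{-1/2}e^{-2\lambda_2^2}$ there. The joint density of the all-zero record is therefore
\begin{equation}
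p_0=\pi^{-N/2}F\Big[\sum_{\text{solutions }s,s'}\ \prod_ic^{(i)}_{s_is_i'}+O(N16^Ne^{-CN})\Big].
\end{equation}

To evaluate the sum, impose the seed constraint by the factor $\frac12[1+g(z)s_1\cdots s_k]$, and likewise for $s'$. With $\sigma_0=c_{++}-c_{--}$ and $Z=\frac14\pi^{-N/2}F(2+2q)^{k+1-N}$, we find for large $C$
\begin{equation}
\Big|\frac{p_0}{Z}-\big(4^\nu\sigma_+^k+2^{\nu+1}\Delta\,\sigma_0^k+\Delta^2\sigma_-^k\big)\Big|\le1 .
\end{equation}
Equation (\ref{e:sigma}) gives $0\le\sigma_+\le1$ and $\sigma_-\ge1+\epsilon_0$. Since $c$ is positive semidefinite and $q\le\epsilon_0$, we also have $\sigma_0^2\le\sigma_+\sigma_-=(1-\epsilon_0^2)/(1-q^2)\le1$. Hence
\begin{equation}
p_0/Z\le4^\nu+1\quad\text{if }\Delta=0,\qquad
p_0/Z\ge98\cdot4^\nu-1\quad\text{if }\Delta\ne0 .
\label{e:gap}
\end{equation}

\emph{Finite precision.} Let the $2N$ detectors have bins of width $2^{-\ell}$. The density is a sum of Gaussian terms whose magnitudes at zero add up to $2^{O(N)}Z$. Each term changes by a relative amount $O(2^{-\ell}N^2\lambda_2)$ over the bin at zero. For a suitable $\ell=O(N)$, the probability of this bin is thus $Z'(p_0/Z+e)$, with $|e|\le1$ and $Z'=2^{-2N\ell}Z$. The number $Z'$ is explicit, and $\log(1/Z')$ is polynomial.

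Before each PSA pass of the limiting machine, the state is a combination of operators $\kb\alpha\beta$ with polynomial amplitudes and total weight $2^{O(N)}$. So $\langle A^\dagger A\rangle=2^{O(N)}$. By Eq.~(\ref{e:limit}), a polynomially large finite $L$ changes the bin probability by at most $Z'$.

Run the assumed sampler with $\varepsilon\le Z'$, which takes polynomial time. By Eq.~(\ref{e:gap}), it outputs the zero bin with probability at most $(4^\nu+4)Z'$ if $\Delta=0$, and at least $(98\cdot4^\nu-4)Z'$ otherwise. Stockmeyer's algorithm estimates this probability within a factor of two in $\mathsf{BPP}^{\mathsf{NP}}$ \cite{stockmeyer}. Thus $\mathsf{C_=P}\subseteq\mathsf{BPP}^{\mathsf{NP}}$. Since $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{C_=P}$ \cite{toda}, we obtain $\mathsf{PH}\subseteq\mathsf{BPP}^{\mathsf{NP}}\subseteq\Sigma_3^{\mathsf P}$. This proves Theorem~\ref{t:hard}.

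\section{Conclusions}
We represented the discrete-time CIM exactly by a classical process, under the condition that no pulse can be driven beyond the depletion amplitude $\lambda=\sqrt{S/L}$. Under this condition the conditional density matrices have positive elements in the in-phase basis. In the measurement feedback machine, their macroscopic coherence decays at least with the Gaussian exponent of a linear amplifier, for any number of pulses.

Such machines can be sampled classically in polynomial time, with or without optical coupling. Cat states, Wigner negativity and entanglement therefore do not by themselves give a CIM a superpolynomial advantage. The bound on the feedback is sharp, both for the sign of the density matrix and, unless the polynomial hierarchy collapses, for sampling to high precision.

The results have limits. They assume the single-mode PSA of Ref.~\cite{yamamura}, real couplings and in-phase detection, and they do not cover unclipped linear feedback that is stronger than the loss. The sampler is a polynomial-time algorithm of high degree, so practical speedups of the hardware are not excluded. The hardness result concerns exponentially small errors and uses optical coupling without background loss. Whether it extends to constant errors is left open.

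\end{document}
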